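# Achieving stable pole-law inflation: a no-hair theorem beyond the null-energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract**

For every $p>0$ other than $p=1$ we give a ghost-free scalar field which, with Newton's constant fixed, drives the expansion $a\propto(-t)^{-p}$. We prove that this expansion is nonlinearly stable, without symmetry assumptions. It attracts all sufficiently slowly varying data whose sound speeds are initially real, nonzero and subluminal, on any closed 3-manifold, and the speeds stay so. It also attracts data with arbitrarily large shear. For $p>1$ it can be ended stably, below the Planck scale, after arbitrarily many e-folds.

PACS numbers: 04.20.Ex, 98.80.Cq

## Introduction

In pole-law inflation the scale factor grows as $a\propto(-t)^{-p}$ with $p>0$, so the Hubble parameter $H$ rises as $t\to0_-$. The best known candidate is the pre-big bang solution, with $p=1/\sqrt3$ [1]. Coule [2] pointed out that this solution contracts in Planck units, and that a true pole law requires $\rho+P<0$. He considered several sources of this kind and found none realistic. His objections were instabilities, growing anisotropy, the difficulty of ending the expansion, and Planckian curvature.

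It has since been found that higher-derivative scalar fields can violate the null-energy condition with no ghost or gradient instability at linear order [3,4,5]. The closest work to ours is that of Tahara and Kobayashi [6]. They obtained a linearly stable pole law in cubic Horndeski theory as an attractor of homogeneous, isotropic solutions, although their numerical exit passes through a gradient instability. Homogeneous attractors in related models are studied in [7], and subluminality across the flat FRW phase space in [8].

These results leave part of Coule's objection standing. The sound speeds of such a field depend on the shear, and equations that start hyperbolic can cease to be so, as happens in numerical collapse [9]. The classic no-hair and nonlinear stability theorems [10] concern sources that obey the null-energy condition. We know of no published theorem of that kind for ghost-free pole-law inflation.

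Here we prove one, and the data need not be close to FRW. The key is a model in which the matrix of squared sound speeds obeys an exact relaxation law at long wavelengths. We first determine which exponents can be hoped for, then give the model, prove the theorem, and end the inflation. We set $8\pi G=1$, use signature $(-+++)$, and write $\lambda=1/p$.

## Failure of the exponent $p=1$

Consider any cubic Horndeski Lagrangian $\frac12R+G_2(\phi,X)-G_3(\phi,X)\Box\phi$, with $X=-\frac12(\nabla\phi)^2$. On a flat FRW solution the gradient term of the curvature perturbation has the coefficient [11]

$$\mathcal F=\frac1a\frac{d}{dt}\Big(\frac a\Theta\Big)-1,\qquad \Theta=H-\dot\phi XG_{3X}.$$

The combination $\Theta^2\mathcal F=H\Theta-\Theta^2-\dot\Theta$ is regular even where $\Theta=0$, and stability requires it to be positive. Say that the solution has *margin* $\delta>0$ if $\Theta^2\mathcal F\ge\delta H^2$. During pole-law expansion, with $\vartheta=\Theta/H$, this reads

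$$\frac{d\vartheta}{d\ln a}\le(1-\lambda)\vartheta-\vartheta^2-\delta. \tag{1}$$

For $p=1$, the angle $\arctan(\vartheta/\sqrt\delta)$ falls by at least $\sqrt\delta$ per e-fold. The expansion therefore lasts fewer than $\pi/\sqrt\delta$ e-folds. This happens to be the example $a\propto|t|^{-1}$ plotted in [2].

Now let $p<1$, and suppose the expansion later passes stably to an ordinary scalar field, for which $\Theta=H>0$. Stability lets $\Theta$ cross zero only downwards, so $\Theta>0$ at all earlier times. Then $(1-\lambda)\vartheta<0$ and the same bound follows.

These are quantitative forms of the no-go argument of [11]. At fixed margin, arbitrarily long pole-law inflation needs $p\ne1$, and it needs $p>1$ if it is also to end. We shall attain both ranges.

## Use of a braided scalar field

Let $\nabla\phi$ be timelike, and put

$$m=\sqrt{2X},\qquad u_\mu=-\nabla_\mu\phi/m,\qquad \theta=\nabla_\mu u^\mu .$$

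A dot denotes the derivative along $u$. A prime denotes $d/d\phi$ along the same flow lines, so $\dot\phi=m$. Given smooth functions $b(\phi)\neq0$ and $\bar H(\phi)>0$, take

$$S=\int d^4x\sqrt{-g}\,\Big[\tfrac12R+3(1-\beta)m^2+\mu m+\beta m\theta\Big], \tag{2}$$

$$\beta=2-b,\qquad \mu=-(b\bar H)'-3b\bar H .$$

After integration by parts this is a cubic Horndeski theory with $G_3=\beta\ln m$. Logarithmic and square-root terms of this kind have been used for dark energy [12]. Our pole-law model is the particular choice

$$b=1-\lambda,\qquad \beta=1+\lambda,\qquad \bar H=H_0e^{\lambda\phi},\qquad \mu=-b(3+\lambda)\bar H. \tag{3}$$

We keep $b$ and $\bar H$ general for the moment, since the exit will need this.

The slices of constant $\phi$ have metric $h$, connection $D$, and extrinsic curvature $k=\frac12\mathcal L_uh$ with trace-free part $\sigma$. Latin indices refer to an orthonormal frame $e_i$ of the slices, Fermi propagated along $u$. The acceleration of $u$ is $A_i=-e_i\ln m$.

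Varying the lapse, the spatial metric and the shift gives a fluid with heat flux and no anisotropic stress (cf. [4]):

$$\rho=3(1-\beta)m^2+\beta m\theta,\qquad P=3(1-\beta)m^2+\mu m-(\beta m)^{\displaystyle\cdot},\qquad q_i=-\beta mA_i. \tag{4}$$

Introduce the dimensionless variables

$$K=\frac km,\quad \Sigma=\frac\sigma m,\quad w=\tfrac23\operatorname{tr}K-\beta,\quad y=\frac{\bar H}m,\quad z=\frac\mu m,\quad f=\frac{\dot m}{m^2},\quad \chi=f+\operatorname{tr}K .$$

With $|\Sigma|^2=\Sigma_{ij}\Sigma_{ij}$, the Einstein constraints become

$$w^2=b^2+\tfrac23\big(|\Sigma|^2-R^{(3)}/m^2\big),\qquad D_j\sigma_{ij}=D_i(mw). \tag{5}$$

The scalar equation is equivalent to $\dot\rho+\theta(\rho+P)+D_iq_i+2A_iq_i=0$. Eliminate $\dot\theta$ from it with Raychaudhuri's equation,

$$\dot\theta=D_iA_i+|A|^2-|k|^2-\tfrac12(\rho+3P).$$

All terms containing $A$ cancel, leaving

$$[6(1-\beta)m+\beta\theta]\dot m-\beta m\big[|k|^2+\tfrac12(\rho+3P)\big]+\theta(\rho+P)+\beta'm^2(\theta-3m)=0 .$$

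Substituting (4) and $\operatorname{tr}K=\frac32(w+\beta)$, and dividing by $\frac32m^3$, gives

$$b^2\chi=-zw-bb'-\beta\big(w^2-b^2-\tfrac23|\Sigma|^2\big). \tag{6}$$

Thus $f$ is a polynomial in $y$ and $K$. Define the *sound matrix*

$$C=-\frac{\partial f}{\partial K}=1+\frac{2}{3b^2}\big[z+2\beta(w-\Sigma)\big], \tag{7}$$

where scalars stand for multiples of the unit matrix.

We have $\dot m=u^\mu u^\nu\nabla_\mu\nabla_\nu\phi$ and $mk_{ij}=-\nabla_i\nabla_j\phi$. The linearized scalar equation therefore has the principal part

$$\tfrac32b^2\,(u^\mu u^\nu-C^{\mu\nu})\nabla_\mu\nabla_\nu\,\delta\phi. \tag{8}$$

This is the effective metric of [4], whose no-ghost coefficient here equals $\frac32b^2$. It is positive on every background with $X>0$. The eigenvalues of $C$ are the squared sound speeds, so gradient stability means $C>0$ and subluminality means $C<1$. Gravitons have the usual kinetic term and travel on the light cone.

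By (4), the Friedmann equations have the solution $\phi=\ln a$, $m=H=\bar H(\phi)$. On it $y=1$, $K=1$, $w=b$, and

$$C=-\frac13+\frac2{3b}\big[1-(\ln|b\bar H|)'\big]. \tag{9}$$

For the model (3) this is $a\propto(-t)^{-p}$, with $C=1/3$. Newton's constant does not run, so this is a true pole law in the sense of [2]. The no-ghost coefficient would vanish exactly at $p=1$.

Next consider the Bianchi I solutions of (3). Put $r=w/b$, so that (5) reads $r^2=1+2|\Sigma|^2/(3b^2)$. The spatial Einstein equations are $\dot\sigma=-\theta\sigma$ and $(mw)^{\displaystyle\cdot}=-\theta mw-\mu m$. Together with (6) they give

$$\Sigma'=-\chi\Sigma,\qquad r'=-\chi\Big(r-\frac1r\Big),\qquad y'=y\big[3+\lambda+\tfrac32b(r-1)-\chi\big], \tag{10}$$

where $\chi=(3+\lambda)yr$. These equations preserve the constraint. The sound matrix is

$$C=1+\frac2{3b}\big[2\beta r-(3+\lambda)y\big]-\frac{4\beta}{3b^2}\Sigma. \tag{11}$$

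Differentiating, and using $2\beta-3-\lambda=-b$, we find

$$C'+\chi(C-1)=\frac{2\chi}{3br}\big[-b-\tfrac32b(r-1)\big].$$

This is the relaxation law

$$C'=-\chi\Big(C-\frac1{3r}\Big). \tag{12}$$

Let $\mathcal A$ be the set of states $(y,\Sigma)$ with $y>0$ for which (11), evaluated with the positive root $r$, is positive definite. This set is large, in two senses.

First, it contains every Bianchi I state with $0<C\le1$. Indeed, on the other root $r\le-1$, equation (11) gives $\operatorname{tr}C<0$ when $b>0$, and $\operatorname{tr}C>3$ when $b<0$.

Second, every value of $\Sigma$ occurs in it. For $p>1$, the largest eigenvalue of $\Sigma$ is at most $\sqrt{2/3}\,|\Sigma|<w$, so $C>0$ for small $y$. For $p<1$, $C>0$ for large $y$. Thus $\mathcal A$ includes states arbitrarily near the Kasner ratio $|\sigma|^2/\theta^2=2/3$. For $p<1$ it also includes contracting states, namely those with $r>\beta/|b|$. States of very large shear are gradient stable but superluminal.

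**Proposition.** *A Bianchi I solution starting in $\mathcal A$ exists for all $\phi\ge0$ and stays in a compact subset of $\mathcal A$. It converges exponentially to the pole law $y=1$, $\Sigma=0$. If $C<1$ initially, then $C$ stays bounded away from $1$. All of this is uniform for initial states in a compact set.*

*Proof.* We have $\chi>0$, so $1\le r\le r_0$, where the subscript marks initial values. By (12), $C$ is a convex combination of $C_0$ and scalars in $[1/(3r_0),1/3]$. This gives both bounds on $C$, and the trace of (11) then bounds $y$ from above.

It remains to bound $y$ from below. If $b>0$, then (10) gives $y'\ge(3+\lambda)y(1-r_0y)$, so $y\ge\min(y_0,1/r_0)$. If $b<0$, then $\operatorname{tr}C>0$ gives $(3+\lambda)y>2\beta+\frac32b=\frac12(7+\lambda)$, so $y>\frac12$.

The solution is therefore global, and $\chi$ has a positive lower bound. By (10) and (12), $\Sigma\to0$, $r\to1$ and $C\to1/3$ exponentially. By (11), $y\to1$ exponentially. ∎

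## Hyperbolic form of the field equations

To remove the symmetry we need local existence and an energy estimate. The well-posedness theorems of [13,14] assume that the Horndeski terms are small, which is not so here. We use instead the fact that the scalar and graviton kinetic terms can be separated algebraically, found for cubic Galileon perturbations by Babichev and Esposito-Farèse [15]. This section applies to the whole family (2).

Put $\Pi_{\mu\nu}=u_\mu u_\nu+\frac12g_{\mu\nu}$. By (4), Einstein's equations read

$$R_{\mu\nu}=\beta\big[(\dot m+m\theta)\Pi_{\mu\nu}+2u_{(\mu}\nabla_{\nu)}m\big]+Z_{\mu\nu},$$

where $Z$ depends only on $g$, $\phi$ and $\nabla\phi$. With $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, define

$$\tilde R_{\mu\nu\rho\sigma}=R_{\mu\nu\rho\sigma}+\beta\big(\Pi_{\mu\rho}\phi_{\nu\sigma}+\Pi_{\nu\sigma}\phi_{\mu\rho}-\Pi_{\mu\sigma}\phi_{\nu\rho}-\Pi_{\nu\rho}\phi_{\mu\sigma}\big). \tag{13}$$

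Since $\operatorname{tr}\Pi=1$, $u^\mu\phi_{\mu\nu}=\nabla_\nu m$ and $\Box\phi=-\dot m-m\theta$, Einstein's equations are equivalent to

$$g^{\mu\rho}\tilde R_{\mu\nu\rho\sigma}=Z_{\nu\sigma}. \tag{14}$$

**Lemma 1.** *Let $(h,k,m)$ be smooth data on a closed slice of constant $\phi$, satisfying (5), $m>0$ and $C>0$. Then they have a smooth local development.*

*Proof.* We use the modified harmonic gauge of Kovács and Reall [14]. Its gauge vector is $\mathcal H^\mu=-\tilde g^{\rho\sigma}\Gamma^\mu_{\rho\sigma}$, with the connection measured from a fixed one. A term linear in $\partial\mathcal H$, built from a second auxiliary metric $\hat g$, is added to Einstein's equations. We quote two results of [14].

(a) Suppose the null cones of $\tilde g$ and $\hat g$ are disjoint and both slower than light. Then the $20\times20$ first-order principal matrix of the vacuum equations has real eigenvalues, with smooth eigenspaces that span (Sec. 2.3).

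(b) A second-order system, linear in the second time derivatives, is locally well posed if its first-order principal matrix has a smooth positive symmetrizer, and if $dx^0$ and the purely spatial covectors are non-characteristic (Appendix A).

Take zero initial shift, and choose both auxiliary cones slower than light and than every initial sound speed. Couple the gauge-fixed Einstein equations to (6). The latter has no second derivatives of $g$ and is linear in $\partial_0^2\phi$ [4]. The non-characteristic conditions hold by (8).

By (13), the principal symbol of (14) is the vacuum symbol acting on $\delta g-2\beta\Pi\,\delta\phi$. The twenty vacuum eigenvectors, with $\delta\phi=0$, remain eigenvectors. Each nonzero spatial wave vector also gives two covectors $\xi$ on the sound cone (8). For these take

$$\delta\phi=1,\qquad \delta g_{\mu\nu}=2\beta\Pi_{\mu\nu}+\xi_{(\mu}Y_{\nu)} .$$

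This is annihilated by the symbols of (6) and (14) for any $Y$. The contribution of $Y$ to $\delta\mathcal H$ is $-\frac12\tilde g(\xi,\xi)Y$, and $\tilde g(\xi,\xi)\ne0$. So a unique, smoothly varying $Y$ makes $\delta\mathcal H=0$.

The two new eigenvectors have different frequencies and $\delta\phi\neq0$. They therefore complete a smooth splitting into eigenspaces, even where the sound and light cones cross. Declaring the summands orthogonal gives a symmetrizer, and (b) gives a solution.

Finally, (6) differs from the variational scalar equation by an algebraic multiple of Einstein's equations. The Bianchi identity thus yields a linear homogeneous wave equation for $\mathcal H$, with principal part $\hat g^{\mu\nu}\partial_\mu\partial_\nu$. As in Sec. 2.2 of [14], the initial time derivatives of lapse and shift can be chosen to give $\mathcal H=0$, and the constraints then give $\partial_0\mathcal H=0$. Hence $\mathcal H$ vanishes. ∎

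From now on $\phi$ is the time coordinate, and the spatial coordinates $x^I$ are constant along $u$. Let $\mathcal W$ be the trace-free part of $\tilde R$, and let $m^2\mathcal E$ and $m^2\mathcal B$ be its electric and magnetic parts. Set

$$\alpha_i=\frac{A_i}m,\qquad \gamma_{ijl}=\frac{h(D_{e_i}e_j,e_l)}m,\qquad E_i=\frac{e_i}m=e^{-\phi/2}F_i^I\partial_I ,$$

and collect the unknowns as $U=(y,K,\alpha,\gamma,\mathcal E,\mathcal B,F)$. The next lemma adapts Friedrich's treatment of perfect fluids [16], with $\mathcal W$ in place of the Weyl tensor.

**Lemma 2.** *Every solution satisfies a system*

$$U'=e^{-\phi/2}M^I(U)\,\partial_IU+\Psi(U), \tag{15}$$

*with $M^I$ and $\Psi$ polynomial in $U$. There is a symmetric matrix $\mathcal S(U)$, positive when $C>0$, such that each $\mathcal SM^I$ is symmetric. The coefficients depend on $\phi$ only through $b$, $\bar H'/\bar H$ and their derivatives, so they are constant for the model (3).*

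*Proof.* By (6), the frame components of $\phi_{\mu\nu}/m^2$ are polynomial in $U$. By (13) and (14), so are those of $R_{\mu\nu\rho\sigma}/m^2$. Dots below stand for such polynomials.

From the definitions, and from $[u,e_i]=A_iu-k_{ij}e_j$, we obtain

$$y'=y\,(\bar H'/\bar H-f),\qquad E_iy=y\alpha_i,\qquad F'=-(K+f-\tfrac12)F, \tag{16}$$

$$\gamma_{ijl}'=-(K+f)_{in}\gamma_{njl}+\alpha_jK_{il}-\alpha_lK_{ij}+m^{-2}g\big(R(u,e_i)e_j,e_l\big), \tag{17}$$

and $\alpha_i'=-E_if-(K+f)_{ij}\alpha_j$. By (7), $-E_if=C_{jl}E_iK_{jl}+\dots$, and Codazzi's equation gives $E_iK_{jl}=E_jK_{il}+\dots$. Adding the Ricci identity for $u$, in which $D_jA_i$ is symmetric, we have

$$K_{ij}'=E_j\alpha_i+\dots,\qquad \alpha_i'=C_{jl}E_jK_{il}+\dots \tag{18}$$

Regard $K$ here as having nine components. The pair (18) is then symmetric for the quadratic form $|\alpha|^2+C_{jl}K_{ij}K_{il}$.

Now take the cyclic derivative $\nabla_{[\kappa}\tilde R_{\mu\nu]\rho\sigma}$. The Riemann term drops out by Bianchi's identity. Third derivatives of $\phi$ occur only as $\nabla_{[\kappa}\phi_{\mu]\rho}$, which is curvature times $\nabla\phi$. The trace part of $\tilde R$ is algebraic in $Z$, and $\nabla Z$ contains at most second derivatives of $\phi$.

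So $\mathcal W$ has the symmetries of a Weyl tensor and obeys Bianchi's equation with a source free of derivatives of $U$. The standard electric–magnetic decomposition gives

$$\mathcal E'=\operatorname{curl}\mathcal B+\dots,\qquad \mathcal B'=-\operatorname{curl}\mathcal E+\dots,$$

where $(\operatorname{curl}\mathcal B)_{ij}=\epsilon_{ln(i}E_{|l|}\mathcal B_{j)n}$. This pair is symmetric for $|\mathcal E|^2+|\mathcal B|^2$. The evolution equations for $y$, $F$ and $\gamma$ contain no spatial derivatives. ∎

We apply (15) only to solutions already supplied by Lemma 1, so no further constraints need to be propagated. Uniqueness for symmetric hyperbolic systems shows that the development is unique.

## True pole-law inflation without symmetry

**Theorem 1.** *Take the model (3) with any $p>0$, $p\neq1$, and let $\mathcal K\subset\mathcal A$ be compact. There are an integer $s$ and constants $\varepsilon,L>0$, depending only on $p$ and $\mathcal K$, with the following property.*

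*Let $(h,k,m)$ be a smooth solution of (5) at $\phi=0$ on any closed 3-manifold $\mathcal M$. Suppose that at each point $w/b>0$, that $(y,\Sigma)\in\mathcal K$ in some orthonormal frame, and that*

$$|D^j\mathrm{Ric}^{(3)}|+|D^{j+1}k|+|D^{j+1}m|\le\varepsilon H_0^{\,j+2},\qquad 0\le j\le s. \tag{19}$$

*Then the solution exists and is smooth for all $\phi\ge0$, and $C>0$ everywhere. If $C<1$ on $\mathcal K$, then $C<1$ everywhere. Moreover*

$$|K-1|+|y-1|+|\mathrm{Ric}^{(3)}|/m^2\le Le^{-\phi}. \tag{20}$$

*Each flow line reaches $\phi=\infty$ at a finite proper time $\tau_*$. As $\tau\to\tau_*$,*

$$(\tau_*-\tau)\,k_{ij}\to p\,\delta_{ij},\qquad (\tau_*-\tau)^{2p}\,h\to h_\infty, \tag{21}$$

*uniformly, where $h_\infty$ is a continuous Riemannian metric.*

Only gradients are required to be small. The shear and density may differ by large amounts between distant points, and $\varepsilon$ does not depend on the volume or topology.

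Such data exist in every conformal class. Take any metric $h_0$ on $\mathcal M$, any transverse trace-free tensor $\sigma^i{}_j$, and a constant $\varpi$ with the sign of $b$ and $\varpi^2>\frac23\max|\sigma|^2$. For large $\ell$, the constraints (5) are solved by

$$h=\ell^2h_0,\qquad mw=\varpi,\qquad b^2m^2=\varpi^2-\tfrac23\big(|\sigma|^2-R^{(3)}\big).$$

At $\ell=\infty$, a common rescaling of $\sigma$ and $\varpi$ changes $y$ but not $\Sigma$. It can therefore place all the states in the interior of a compact subset of $\mathcal A$. Then (19) holds for large $\ell$.

The hypotheses also cover all small perturbations, obeying (5), of the pole law and of every Bianchi I state in $\mathcal A$ on a torus. These solutions are therefore nonlinearly stable.

*Proof.* We compare the solution near each flow line with a Bianchi I solution. High derivatives are allowed to grow, at a rate independent of their order, and are interpolated against a decaying low norm. This last device comes from work on big bang stability [17]. A constant rescaling of $g$ lets us set $H_0=1$.

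*Step 1: localization.* Fix $x_0\in\mathcal M$. Let $\bar U(\phi)$ be the Bianchi I solution with the state $(y,\Sigma)$ found at $x_0$, and with initial frame $e_i=\partial_i$.

By the Proposition, $K+f\to1+\lambda$ along it, so $F$ is bounded by (16). All these reference orbits thus lie in a compact set on which $y>0$ and $C>0$. Choose $\eta_0>0$ so that these inequalities hold on its closed $\eta_0$-neighbourhood. If $C<1$ on $\mathcal K$, require that as well. Step 3 will impose one more smallness condition on $\eta_0$, depending only on $p$.

Let $v$ bound the characteristic speeds of the matrices $M^I$ on this neighbourhood. Let $B_\phi\subset\mathbb R^3$ be the ball of radius $2+2ve^{-\phi/2}$.

For small $\varepsilon$, the exponential map of the initial metric at $x_0$ is an immersion on $B_0$. Pull the solution back by this map, which need not be injective, and start from the radially parallel frame. In three dimensions (19) bounds the full spatial curvature. The radial structure equations then show that the frame and its connection are $O(\varepsilon)$-close to the Euclidean ones in $C^s(B_0)$. Using also (5) and the Gauss–Codazzi equations, the difference $V=U-\bar U$ satisfies

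$$\|V(0)\|_{H^s(B_0)}\lesssim_s\varepsilon .$$

Work on an interval $[0,T)$ on which the solution exists and

$$\|V\|_{C^1(B_\phi)}\le\eta, \tag{22}$$

where $\eta\le\eta_0$ will be chosen later. No constant below depends on $T$ or $x_0$.

*Step 2: high derivatives.* Since $\bar U$ is spatially constant, (15) gives

$$V'=e^{-\phi/2}M^I(U)\partial_IV+d\Psi(\bar U)V+Q,$$

where $Q$ is at least quadratic in $V$. For $n\ge3$ define

$$\mathcal N_n^2=\sum_{|J|\le n}\int_{B_\phi}\partial^JV\cdot\mathcal S(U)\,\partial^JV\,d^3x .$$

Differentiate this and integrate by parts. The boundary term is non-positive, because the ball shrinks at least as fast as any characteristic moves.

The terms from $\mathcal S'$, $\partial_I(\mathcal SM^I)$ and $d\Psi(\bar U)$ are at most $2L_0\mathcal N_n^2$. Here $L_0$ does not depend on $n$, because $d\Psi(\bar U)$ commutes with $\partial^J$. Moser's inequalities [18] bound both $\partial^JQ$ and $[\partial^J,M^I]\partial_IV$ in $L^2$ by an $n$-dependent multiple of $\|V\|_{C^1}\|V\|_{H^n}$. They hold uniformly, since the radii lie in $[2,2+2v]$. Hence

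$$\mathcal N_n'\le\big(L_0+L_n\|V\|_{C^1}\big)\mathcal N_n. \tag{23}$$

Fix $s\ge12L_0+18$, and then fix $\eta\le\min(\eta_0,1/L_s)$. This gives

$$\|V\|_{H^s(B_\phi)}\lesssim\varepsilon\,e^{(L_0+1)\phi}. \tag{24}$$

*Step 3: pointwise decay.* By the Proposition and (22), after a fixed time $(y,K)$ stays within $2\eta_0$ of $(1,1)$. Before that time everything is bounded. For small $\eta_0$ we have thereafter $K+f\ge1+\lambda/2$ and $\chi\ge3$.

By (16), the components of $E_i$ are $O(e^{-\phi})$. By (22), so is every term $E_iU$. In particular $\alpha_i=E_i\ln y=O(e^{-\phi})$.

Codazzi's equation expresses the curvature term in (17) as a sum of terms of the types $EK$, $\alpha K$ and $\gamma\Sigma$. Only $\Sigma$ multiplies $\gamma$, because $Dh=0$. For small $\eta_0$, therefore,

$$|\gamma|'\le-(1+\lambda/4)|\gamma|+O(e^{-\phi}),$$

and so $\gamma=O(e^{-\phi})$. It follows that $\mathrm{Ric}^{(3)}/m^2$ and $DA/m^2$ are $O(e^{-\phi})$, since they consist of $E\gamma$, $E\alpha$ and terms quadratic in $(\gamma,\alpha)$.

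There is no anisotropic stress, so the trace-free spatial Einstein equation is

$$\Sigma_{ij}'=-\chi\Sigma_{ij}+m^{-2}\big[D_iA_j+A_iA_j-R^{(3)}_{ij}\big]^{\rm TF}.$$

Hence $\Sigma=O(e^{-\phi})$, and (5) gives $w=b+O(e^{-\phi})$. Equations (6) and (16) then give

$$y'=(3+\lambda)\,y(1-y)+O(e^{-\phi}).$$

Since $y$ stays near $1$, we get $y=1+O(e^{-\phi})$.

Finally, the Gauss–Codazzi equations and (13) show that $\mathcal W_{ijln}/m^2$ is isotropic and $\mathcal W_{0ijl}/m^2$ vanishes, both up to $O(e^{-\phi})$. These components determine the trace-free tensors $\mathcal E$ and $\mathcal B$, which are therefore $O(e^{-\phi})$.

The same estimates hold for $\bar U$. As $F=O(e^{-\phi/2})$, we have proved (20) on $[0,T)$, together with

$$\|V\|_{C^0(B_\phi)}\lesssim e^{-\phi/2}. \tag{25}$$

*Step 4: closing the estimate.* Interpolating between (24) and (25), our choice of $s$ gives

$$\|V\|_{C^1}\lesssim\|V\|_{H^3}\lesssim\|V\|_{L^2}^{1-3/s}\|V\|_{H^s}^{3/s}\lesssim\varepsilon^{3/s}e^{-\phi/4}. \tag{26}$$

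For small $\varepsilon$ this improves (22) to $\eta/2$. By continuity, (22) holds about every $x_0$ for as long as the solution exists. The stated bounds on $C$ hold with it.

Suppose the maximal time $T$ were finite. Then (23) would bound every Sobolev norm of $U$ on the balls of radius 2, and finitely many of their images cover $\mathcal M$. The frame stays invertible, since (16) is linear in $F$ with bounded coefficients. So $(h,k,m)$ would extend smoothly to $\phi=T$, with $m>0$ and $C>0$. Lemma 1 would then continue the solution, a contradiction.

*Step 5: the pole.* Along a flow line $d\tau=y\,d\phi/\bar H$, so (20) gives

$$\tau_*-\tau=\frac p{\bar H}\big(1+O(e^{-\phi})\big).$$

Also $k=\bar HK/y$, and in the coordinates $x^I$ we have $h'=2hK$. Since $K-1$ is integrable in $\phi$, the metric $e^{-2\phi}h$ converges uniformly to a positive definite limit. With $e^\phi=(\bar H/H_0)^p$, this proves (21). ∎

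## Ending the inflation

Let $p>1$, so that $b>0$. The field $\phi$ is its own clock, so the exit can be written into the couplings and no time has to be matched.

Keep $b=1-\lambda$ for $\phi\le N$, and let it rise smoothly to $2$ on $[N,N+1]$. Let $c(\phi)$ equal $1/3$ for $\phi\le N+1$, and let it rise smoothly to $1$ on $[N+1,N+2]$. Both are fixed functions of $\phi-N$, constant after their rise. Define $\bar H$ by $\bar H(0)=H_0$ and

$$(\ln b\bar H)'=1-\tfrac12b\,(1+3c).$$

By (9), the FRW solution has $C=c$. For $\phi\le N$ the theory is (3). For $\phi\ge N+1$ we have

$$\beta=0,\qquad \mu=-6(1-c)\bar H\le0 .$$

For $\phi\ge N+2$ the Lagrangian is $\frac12R-3(\nabla\phi)^2$. This is general relativity with a massless scalar, and the expansion $a\propto t^{1/3}$ is the Einstein-frame form of the post-big bang solution.

**Theorem 2.** *Let $p>1$, take $\mathcal K$, $s$ and $\varepsilon$ as in Theorem 1, and fix $\Delta>2$. For all sufficiently large $N$, any data satisfying the hypotheses of Theorem 1 have a smooth development in this theory on $0\le\phi\le N+\Delta$, with $C>0$ everywhere. For $\phi\ge N$,*

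$$|K-1|+|y-1|=O(e^{-N/4}).$$

*If $C<1$ on $\mathcal K$, then $C\le1$ throughout.*

The permitted initial inhomogeneity does not shrink as the number $N$ of e-folds grows.

*Proof.* Theorem 1 applies up to $\phi=N$. Let $U_*$ have $y=1$, $K=1$, and all other entries zero. By Step 3 and (26),

$$\|U(N)-U_*\|_{H^3(B_N)}\lesssim e^{-N/4}.$$

The constant $U_*$ solves (15) throughout the exit. Indeed, it differs from the FRW solution only in having $F=0$, and $F$ enters only the derivative terms and its own linear equation.

Near $U_*$ the matrix $C$ is uniformly positive. The speeds are proportional to $F$, so the same shrinking balls can be used. Apart from the factor $e^{-\phi/2}\le1$, the coefficients depend only on $\phi-N$. Thus (23) holds for $U-U_*$ with $n=3$, and with constants independent of $N$, while $\|U-U_*\|_{C^1}$ is below a fixed small number.

For large $N$, Gronwall's inequality on $[N,N+\Delta]$ keeps this norm $O(e^{-N/4})$. The solution continues as in Step 4.

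On $[N,N+1]$ the matrix $C$ is close to $1/3$. After that, (7) reduces exactly to $C=1+\mu/(6m)\le1$. ∎

Along these solutions the frame components of the curvature are $O(\bar H^2)$, and $\bar H\le H_0e^{(N+1)/p}$. Since $H_0$ is free, any number of e-folds can be obtained far below the Planck curvature.

The results are classical, and concern a single field with timelike gradient. We have not addressed quantum corrections, reheating or the observed fluctuation spectrum. Nor do we cover short gravitational waves with shear comparable to $m$, which by (7) can make $C$ indefinite (cf. [19]). Within these limits, true pole-law inflation is nonlinearly stable, removes large anisotropy, and for $p>1$ can be ended. The stable range includes the string value $p=1/\sqrt3$, and by (1) neither range can be enlarged in cubic Horndeski theory at a fixed stability margin.
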